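\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ub}{\overline U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
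\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\title{Primitive ideals of toroidal and extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the annihilators of all irreducible modules over the core of any fgc extended affine Lie algebra (EALA), twisted or untwisted and of arbitrary nullity. No hypothesis on weights or integrability is made. The annihilators are parametrized by a closed subscheme of a torus without isolated or embedded closed points, together with a conjugacy class of primitive ideals of a finite-dimensional Lie algebra. The same classification holds for perfect central extensions of $\fg\otimes A$, where $\fg$ is a finite-dimensional simple Lie algebra and $A$ is any finitely generated commutative algebra. We deduce the classification of the primitive ideals for toroidal Lie algebras and minimal EALAs of every nullity. We further prove that the enveloping algebras of toroidal EALAs and of minimal EALAs are simple at every non-zero level. This extends to all nullities a theorem of Biswal--Sierra on affine Kac--Moody algebras.
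\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An affine Kac--Moody algebra has two very different kinds of irreducible modules. There are the highest and lowest weight modules, and there are the loop modules, which are built from finite-dimensional data placed at finitely many points of $\CC^\times$. Chari \cite{C2} and Chari--Pressley \cite{CP} showed that these account for all irreducible integrable modules with finite-dimensional weight spaces.

Extended affine Lie algebras (EALAs) replace $\CC^\times$ by a torus of any dimension $n+1$, called the \textit{nullity}. Apart from one family in type $A$, they satisfy the \textit{fgc condition} and have the form
\[
E=L\oplus\mathcal C\oplus\mathcal D
\]
\cite{ABFP,Ne}. Here $L$ is a multiloop algebra, the \textit{core} $L\oplus\mathcal C$ is a central extension of $L$, and $\mathcal D$ is a Lie algebra of divergence zero vector fields. Irreducible modules over these algebras, and over the closely related toroidal Lie algebras, have been studied under finiteness assumptions. For integrable modules see \cite{E,CLT}. Pal \cite{P} classified the quasi-finite modules over untwisted fgc EALAs in nullity $1$, and those with non-trivial core action in nullity $2$. He also gave a partial description in higher nullity.

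Without finiteness assumptions one cannot expect a list up to isomorphism. The standard substitute \cite{Di} is to classify the annihilators of the irreducible modules, that is, the \textit{primitive ideals} of the enveloping algebra. In nullity $1$, Chari \cite{C1} computed the annihilators of Verma modules. Biswal--Sierra \cite{BS} proved that the enveloping algebra is simple at non-zero level and that its proper quotients at level zero have polynomial growth. The ideals for loop algebras are the subject of a recent preprint of Petukhov--Sierra \cite{PS}, and simplicity for the Virasoro algebra at non-zero central charge is due to Pham--Tan \cite{PT}. We claim no novelty in nullity $1$, although our proofs include that case and use none of these works.

We know of no such results in higher nullity, where the picture is different. The center of the core can be infinite-dimensional. Moreover, a module can be supported on a curve or a surface, possibly non-reduced and with embedded points, so that proper quotients of the enveloping algebra need not have polynomial growth. In this paper, we prove the following in every nullity.
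\begin{itemize}
\item Let $\LL$ be the core of an fgc EALA and $A$ the centroid of $L$. For an ideal $J$ of $A$, let $\LL(J)$ be the preimage of $JL$ in $\LL$. The primitive ideals of $U(\LL)$ are parametrized by an ideal $J$ such that $\Spec A/J$ has no isolated or embedded closed points, together with a conjugacy class of primitive ideals of a \textit{finite-dimensional} quotient of $\LL(J)$ (Theorem \ref{A}). This also holds for perfect central extensions of $\fg\otimes A$, with $A$ any finitely generated commutative algebra.
\item For a toroidal Lie algebra or a minimal EALA, the primitive ideals not containing the core correspond bijectively to the torus orbits of non-trivial primitive ideals of the core (Theorem \ref{B}).
\item For a toroidal EALA or a minimal EALA, twisted or not, the enveloping algebra is simple at every non-zero level (Theorem \ref{C}).
\end{itemize}

The main step is Theorem \ref{control}. It says that, once the elements acting by scalars are accounted for, a primitive ideal is generated by its intersection with the enveloping algebra of a finite-dimensional ideal. This is reminiscent of Roseblade's control theorem for polycyclic group rings \cite{Ro}, but the proof is unrelated. We differentiate a relation of least degree to get relations that are linear in a free element of $L$. These form an $A$-module. At a non-closed associated point of this module, Posner's theorem separates the free variable from the others, and Martindale's lemma then gives a contradiction.

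We regard the primitive ideals of finite-dimensional Lie algebras as known (see \cite{Di,Du}). The cases that remain open are listed in Remark \ref{open}.

\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} introduces the Lie algebras, and Section \ref{S3} collects the ring theory that we need. In Section \ref{S4}, we prove the separation result. In Section \ref{S5}, we prove the control theorem and construct irreducible modules with prescribed annihilator. Section \ref{S6} treats the passage from the core to the whole algebra, and Section \ref{S7} treats the center of the core of a toroidal EALA. The main results are stated and assembled in Section \ref{S8}.

\smallskip
\noindent\textbf{Notations.} The letter $k$ denotes an algebraically closed field containing $\CC$. EALAs are taken over $\CC$. For a vector space $V$ over the ground field and an extension field $F$, we write $V_F=V\otimes F$. The enveloping algebra of $\fg$ is $U(\fg)$, with standard filtration $U_d(\fg)$, and $S(V)$ is the symmetric algebra. Lie algebras act on enveloping algebras and their quotients by the adjoint action, and \textit{stable} refers to this action.

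\section{Current algebras and fgc EALAs}\label{S2}

\subsection{Current algebras}
Let $A$ be a finitely generated commutative $k$-algebra.

\begin{dfn}
A \textit{current algebra} over $A$ is a Lie $A$-algebra $L$ which is finitely generated and projective over $A$, and whose fibres $L/\fm L$ at the maximal ideals $\fm$ are simple.
\end{dfn}

\begin{lmma}\label{basic}
Let $L$ be a current algebra over $A$.
\begin{enumerate}
\item The products of one or more inner derivations span $\End_A(L)$.
\item The map $J\mapsto JL$ is a bijection from the ideals of $A$ to the ideals of the Lie $k$-algebra $L$, and $[IL,JL]=IJL$. The center of $L$ is zero and its centroid is $A$.
\item $L$ is finitely generated as a Lie $k$-algebra.
\end{enumerate}
\end{lmma}

\begin{proof}
(1) The span is an $A$-submodule which maps onto every $\End_k(L/\fm L)$, by Burnside's theorem. Apply Nakayama's lemma.

(2) This follows from (1), since $L$ is a progenerator for $A$.

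(3) Let $z_1,\dots,z_r$ generate $L$ over $A$. Let $A_d$ be the span of the monomials of degree at most $d$ in a finite generating set of $A$. As $L$ is perfect, there is $c$ such that every $z_j$ lies in $\sum A_c[z_p,z_q]$. Hence $A_dz_j\subseteq\sum[A_{d-1}z_p,A_{d-1}z_q]$ for $d\geqslant c+2$.
\end{proof}

By (1), $L_F$ is a current algebra over $A_F$ for every algebraically closed $F\supseteq k$.

Throughout the paper, $\pi:\LL\to L$ is a \textit{perfect} central extension of Lie $k$-algebras with kernel $Z$, and
\[
\LL(J):=\pi^{-1}(JL).
\]
The ideals of $\LL$ containing $Z$ are exactly the $\LL(J)$. A bracket in $\LL$ depends only on the images of its arguments in $L$, so we may write $[l,l']\in\LL$ for $l,l'\in L$. In particular, $\LL$ has at most countable dimension.

We call $e\in L$ an \textit{isotropic vector} if $e$ is non-zero in every fibre and $\pi^{-1}(Ae)$ is abelian. The second condition holds whenever $[h,e]=2e$ in $L$ for some $h\in L$. Indeed, the bracket of two elements of $\pi^{-1}(Ae)$ is central, and $\ad h$ multiplies it by $4$.

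\begin{exmp}\label{gA}
For a finite-dimensional simple Lie algebra $\fg$, the Lie algebra $\fg\otimes A$ is a current algebra, and a root vector of $\fg$ is isotropic. The universal central extension has $Z=\Omega/dA$, where $\Omega$ is the module of K\"ahler differentials of $A$. Its bracket is $[x\otimes f,y\otimes h]=[x,y]\otimes fh+(x|y)\,h\,df$.
\end{exmp}

\subsection{Fgc EALAs}\label{EALA}
We recall the description of these algebras from \cite{ABFP,Ne}; see also \cite[Sections 2--4]{P}.

The centerless core $L$ of an fgc EALA of nullity $n+1\geqslant1$ is a possibly twisted multiloop Lie torus, graded by $\Lambda\cong\ZZ^{n+1}$. Its centroid is $A=\bigoplus_{r\in\Gamma}\CC t^r$ for a subgroup $\Gamma\subseteq\Lambda$ of finite index, and $L$ is a current algebra over $A$. The torus $\mathbb T=\Hom(\Lambda,\CC^\times)$ acts on $L$, and it acts transitively on the closed points of $\Spec A$. Hence a non-zero homogeneous real root vector vanishes in no fibre, and so is isotropic.

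Let $D=\Hom(\Lambda,\CC)$, write $\partial_u$ for the degree derivation attached to $u\in D$, and put
\[
\cS=\mathrm{span}\{t^r\partial_u \mid r\in\Gamma,\ u(r)=0\}.
\]
The EALA is $E=L\oplus\mathcal C\oplus\mathcal D$, where $\mathcal D\subseteq\cS$ is a graded subalgebra and $\mathcal C$ is its graded dual. The core $\LL=L\oplus\mathcal C$ is an ideal of $E$ with $E/\LL\cong\mathcal D$. It is a perfect central extension of $L$ with $Z=\mathcal C$.

Pairing a form $\omega$ and a vector field $v$ to the constant term of $\omega(v)$ identifies the graded dual of $\cS$ with $\Omega/dA$. Thus $\mathcal C$ is a quotient of $\Omega/dA$, and $\mathcal D$ acts on it by Lie derivatives. The invariant form on $L$ is the constant term of an $A$-valued form $(\cdot|\cdot)$ whose values span $A$. The central cocycle sends $(l,l')$ to the functional taking $v\in\mathcal D$ to the constant term of $(v(l)|l')$. Consequently
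\begin{equation}\label{cocycle}
[fl,l']-[l,fl']=(l|l')\,df\quad\text{in } Z\qquad(f\in A,\ l,l'\in L).
\end{equation}

The EALA is \textit{minimal} if $\mathcal D=D$, and \textit{of maximal type} if $\mathcal D=\cS$. The toroidal EALAs are of maximal type. In both cases the degree zero part $\mathcal C_0=D^*$ is central in $E$. For a \textit{level} $c\in\mathcal C_0^*$, we put
\[
U_c(E)=U(E)/(z-c(z)\mid z\in\mathcal C_0).
\]

Finally, a Lie algebra \textit{of toroidal type} is a semidirect product $\LL\rtimes D$, where $\LL$ is any $\Lambda$-graded perfect central extension of $L$. This includes the minimal EALAs, the affine Kac--Moody algebras ($n=0$) and the toroidal Lie algebras ($\LL$ universal).

\section{Some preliminary definitions and results}\label{S3}

\subsection{Rational ideals}
The \textit{extended centroid} $C(R)$ of an algebra $R$ is the center of its Martindale ring of quotients. If $R$ is prime, it is a field, and its elements are represented by bimodule maps from non-zero ideals to $R$. A prime ideal $P$ of a $k$-algebra $R$ is \textit{rational} if $C(R/P)=k$.

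Suppose a group $G$ acts on $R$. A proper $G$-stable ideal $Q$ is \textit{$G$-rational} if any two non-zero $G$-stable ideals of $R/Q$ have non-zero product and $C(R/Q)^G=k$. We use the following known results.

\begin{itemize}
\item[(R1)] If $R$ is prime, $a\neq0$ and $arb=bra$ for all $r\in R$, then $b\in C(R)a$ \cite[Theorem 1]{Ma}.
\item[(R2)] If $R$ is prime, $C=C(R)$ and $F\supseteq C$ is a field, then $RC\otimes_CF$ is prime with extended centroid $F$ \cite[Lemma 7]{Lo}.
\item[(R3)] Primitive ideals of a $k$-algebra of at most countable dimension are rational \cite[Proposition 6]{Lo}. Conversely, rational ideals of the enveloping algebra of a finite-dimensional Lie algebra are primitive \cite{Di,Mo}.
\item[(R4)] If an affine algebraic group $G$ acts rationally on a $k$-algebra, then $P\mapsto\bigcap_{g\in G}gP$ is a surjection from the rational ideals onto the $G$-rational ideals, and its fibres are the $G$-orbits. This is \cite[Theorem 1]{Lo}, which extends a theorem of M{\oe}glin--Rentschler.
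\item[(R5)] Given a set of derivations of a $\mathbb Q$-algebra, the largest stable ideal contained in a prime ideal is prime. Hence the primes minimal over a stable ideal are stable \cite[3.3.2, 3.3.3]{Di}.
\end{itemize}

\begin{lmma}\label{descent}
Let $\fn$ be an ideal of a Lie algebra $\fg$. Suppose that a connected affine algebraic group $G$ acts rationally on $\fn$ by automorphisms, and that $\ad\fg$ and $\mathrm{Lie}\,G+\ad\fn$ give the same derivations of $\fn$. If $Q$ is a $\fg$-stable ideal of $U(\fn)$ and $QU(\fg)$ is rational, then $Q$ is $G$-rational.
\end{lmma}

\begin{proof}
Put $N=U(\fn)/Q$ and $R=U(\fg)/QU(\fg)$, which is a free left $N$-module. An ideal $I$ of $N$ is $G$-stable if and only if it is $\fg$-stable, and in that case $IR$ is an ideal of $R$. Since $R$ is prime, two non-zero $G$-stable ideals have non-zero product.

An element of $C(N)^G$ is represented by a $G$-equivariant bimodule map $\gamma:I\to N$ on a non-zero $G$-stable ideal. This map commutes with $\ad\fg$. Therefore $\gamma\otimes1:IR=I\otimes_NR\to R$ is an $R$-bimodule map, and so it is a scalar.
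\end{proof}

\subsection{Supports}
We call an ideal $J\subseteq A$ \textit{pure} if $A/J$ has no non-zero finite-dimensional ideal. This means that $\Spec A/J$ has no isolated or embedded closed point; the case $J=A$ is allowed. For any ideal $I$, let $J/I$ be the largest finite-dimensional ideal of $A/I$. Then $J$ is pure, and we call it the \textit{pure hull} of $I$.

\begin{lmma}\label{pure}
\leavevmode
\begin{enumerate}
\item If $J$ is pure, $\fa$ is an ideal of finite codimension and $\fa I\subseteq J$, then $I\subseteq J$.
\item If $I\subseteq J$ and $\dim J/I<\infty$, then $\fa=\Ann_A(J/I)$ has finite codimension and $[\LL(\fa^2),\LL(J)]\subseteq[\LL,\LL(I)]$.
\end{enumerate}
\end{lmma}

\begin{proof}
In (1), the ideal $(I+J)/J$ is a finitely generated $A/\fa$-module. For (2), use $\LL(\fa^2)=[\LL(\fa),\LL(\fa)]+Z$, the inclusion $[\LL(\fa),\LL(J)]\subseteq\LL(I)$ and the Jacobi identity.
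\end{proof}

\begin{dfn}
Let $P$ be a rational ideal of $U(\LL)$. The elements of $\LL$ that become scalars in $U(\LL)/P$ form an ideal containing $Z$, which we write as $\LL(I_P)$. We call $I_P$ the \textit{support ideal} of $P$ and denote its pure hull by $J_P$.
\end{dfn}

Note that $[\LL,\LL(I_P)]\subseteq P$, and that $\LL(J_P)$ has finite-dimensional image in $U(\LL)/P$.

\section{Separation of a generic point}\label{S4}

In this section, we fix an algebraically closed field $K\supseteq k$ and a $k$-algebra homomorphism $s:A\to K$ \textit{whose image is not $k$}. Let $\fm$ be the kernel of its $K$-linear extension $A_K\to K$, and put $\fs=\LL_K(\fm^2)$. This is an ideal of finite codimension in $\LL_K$.

\begin{dfn}
An $\LL_K$-module is \textit{remote} if it has a finite filtration by submodules, each factor of which embeds in a module $S$ of the following kind: $S$ is a finite-dimensional $\LL_F$-module for some algebraically closed field $F\supseteq K$, and $\fs_F$ acts irreducibly on $S$.
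\end{dfn}

Submodules and extensions of remote modules are remote. We first show that the adjoint modules of interest are remote.

Let $\fn=\LL(J)$ for an ideal $J$. Let $Q$ be an $\LL$-stable ideal of $U(\fn)$ such that $\fn$ has finite-dimensional image in $U(\fn)/Q$, and put
\begin{equation}\label{Ubar}
\Ub=U(\LL)/QU(\LL).
\end{equation}
Fix an ordered basis $y_1,y_2,\dots$ of a complement of $\fn$ in $\LL$. The ordered monomials $y^\alpha$ form a basis of $\Ub$ as a left $U(\fn)/Q$-module. Let $\Ub_m$ be the span over $U(\fn)/Q$ of those with $|\alpha|\leqslant m$. As $\LL$-modules,
\[
\Ub_m/\Ub_{m-1}\cong (U(\fn)/Q)\otimes S^m(L/JL).
\]

\begin{lmma}\label{remote}
Let $\Ub^{(d)}$ be the image of $U_d(\LL)$ in $\Ub$. Then $\Ub^{(d)}_K$ is remote.
\end{lmma}

\begin{proof}
The image $N_d$ of $U_d(\fn)$ is a finite-dimensional module, so it is killed by $\LL(\fa)$ for an ideal $\fa$ of finite codimension. The filtration of $\Ub^{(d)}$ induced by the $\Ub_j$ is finite, and its factors embed in $N_d\otimes(L/JL)^{\otimes j}$. Also, $A/J$ has a finite filtration with factors $A/\fp$, where $\fp$ is prime. It therefore suffices to treat
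\[
X=N_d\otimes L/\fp_1L\otimes\dots\otimes L/\fp_jL\otimes K .
\]

The ring $\mathcal O=A/\fp_1\otimes\dots\otimes A/\fp_j\otimes K$ is a domain, since $k$ is algebraically closed. Let $F$ be the algebraic closure of its fraction field, and let $p_i:A\to F$ be the map through the $i$-th factor. As $X$ is projective over $\mathcal O$, it embeds in the finite-dimensional $\LL_F$-module $X\otimes_{\mathcal O}F$. This module is killed by $\LL_F(\mathfrak d)$, where $\mathfrak d$ is the intersection of $\fa A_F$ with the maximal ideals of the points $p_i$.

Since $s(A)\neq k$ and $p_i(A)\cap K=k$, we have $s\neq p_i$ and $s(\fa)\neq0$. Hence $\mathfrak d+\fm^2A_F=A_F$, so $\LL_F=\fs_F+\LL_F(\mathfrak d)$. Thus $\fs_F$ acts irreducibly on every composition factor of $X\otimes_{\mathcal O}F$.
\end{proof}

The next proposition says that a submodule for the diagonal action contains a non-zero submodule for the action on the first factor alone.

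\begin{ppsn}\label{separation}
Let $T$ be a remote module and let $N$ be a locally finite $\LL_K$-module killed by $\fs$. Then every non-zero submodule $M$ of $N\otimes_KT$ contains an element $w\neq0$ such that $(U(\LL_K)\otimes1)w\subseteq M$.
\end{ppsn}

\begin{proof}
Let $(T_j)$ be a filtration of $T$ with $T_j/T_{j-1}\subseteq S_j$ as in the definition. Take the least $i$ such that $M$ meets $N\otimes T_i$ non-trivially, and replace $M$ by this intersection. Then $M$ embeds in $N\otimes_K S$, where $S=S_i$ is defined over a field $F$. Note that $U(\fs)$ acts on $N\otimes T$ through the second factor only.

Put $\mathfrak P=\Ann_{U(\fs)}S$ and $\mathcal A=U(\fs)/\mathfrak P\subseteq\End_F(S)$. By Burnside's theorem, $\mathcal A$ spans $\End_F(S)$ over $F$. So $\mathcal A$ is a prime PI algebra whose center $\fz$ lies in $F$. Let $F_0$ be the fraction field of $\fz$. By Posner's theorem \cite[13.6.5]{MR}, $\widetilde{\mathcal A}=\mathcal A\otimes_\fz F_0$ is a finite-dimensional central simple $F_0$-algebra.

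Each $y\in\LL_K$ preserves $\mathfrak P$ and induces an $F_0$-linear derivation of $\widetilde{\mathcal A}$. This derivation equals $\ad a(y)$ for a unique $a(y)\in\widetilde{\mathcal A}$ of reduced trace zero. By uniqueness, $a$ is a homomorphism of Lie algebras.

The subspace $T'=\{t\in T\mid\mathfrak Pt=0\}$ is an $\LL_K$-submodule and an $\mathcal A$-module, and $M\subseteq N\otimes T'$. On $T'$ the actions of $\LL_K$ and $\fz$ commute. So both $\LL_K$ and $\widetilde{\mathcal A}$ act on $\widetilde T=T'\otimes_\fz F_0$.

\smallskip\noindent\textbf{Claim.} Each $y\in\LL_K$ acts on $\widetilde T$ as $a(y)$.

The operators $\tau(y)=y-a(y)$ commute with $\widetilde{\mathcal A}$. It follows that $\tau$ is a representation of $\LL_K$. The $T_j$ induce a finite filtration of $\widetilde T$, whose $j$-th factor is $W\otimes_\fz F_0$ for an $\LL_K$-submodule $W\subseteq S_j$ killed by $\mathfrak P$.

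Suppose this factor is non-zero. Then $W$ spans $S_j$ over its field of definition, so $\mathfrak P$ kills $S_j$ and $\fz$ acts on $S_j$ by scalars. No non-zero element of $\fz$ acts as zero, since otherwise the factor would vanish. Hence $\widetilde{\mathcal A}$ acts on $S_j$ and the factor embeds in $S_j$. There $\tau(y)$ commutes with $\fs$, so it is a scalar. This scalar is zero because $\LL_K$ is perfect.

Thus $\tau(\LL_K)$ strictly lowers a finite filtration of $\widetilde T$. Using perfectness again, we get $\tau=0$, which proves the claim.

\smallskip
The subspace $M\otimes_\fz F_0$ of $N\otimes\widetilde T$ is stable under the diagonal action and under $1\otimes\widetilde{\mathcal A}$. By the claim, it is stable under $\LL_K\otimes1$. Pick $0\neq w_0\in M$. The space $(U(\LL_K)\otimes1)w_0$ is finite-dimensional, so some non-zero $z\in\fz$ multiplies it into $M$. Finally $w=zw_0$ is non-zero, because $M$ embeds in $N\otimes S$, on which $z$ is injective.
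\end{proof}

\section{Rational ideals of current algebras}\label{S5}

\subsection{The control theorem}

\begin{thm}\label{control}
Let $P$ be a rational ideal of $U(\LL)$. Put $\fn=\LL(J_P)$ and $Q=P\cap U(\fn)$. Then $P=QU(\LL)$.
\end{thm}

\begin{proof}
Write $I=I_P$, $J=J_P$ and $R=U(\LL)/P$, and let $\rho:\LL\to R$ be the natural map. Define $\Ub$ by (\ref{Ubar}), and suppose that $\Ub\to R$ is not injective. Let $m$ be least such that $\Ub_m\to R$ is not injective. Then $m\geqslant1$, and we identify $\Ub_{m-1}$ with its image in $R$.

We have $(\rho(\LL)+k)/k\cong L/IL$. Let $N$ be the space of $k$-linear maps $\varphi:A\to\rho(\LL)+k$ for which the induced map $A\to L/IL$ is $A$-linear. It carries commuting actions of $A$ and $\LL$, given by
\[
(f\varphi)(h)=\varphi(fh),\qquad (x\varphi)(h)=[\rho(x),\varphi(h)].
\]
There is an exact sequence
\begin{equation}\label{N}
0\to A^*\to N\to L/IL\to0,
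\end{equation}
where $\LL$ acts trivially on $A^*=\Hom_k(A,k)$, and the last map sends $\varphi$ to the class of $\varphi(1)$. Consider the space of relations
\[
\cN=\Big\{\sum\varphi_i\otimes b_i\in N\otimes R\ \Big|\ \sum\varphi_i(h)b_i=0\ \ \forall\,h\in A\Big\}.
\]
It is stable under $A$, under right multiplication by $R$, and under the diagonal action of $\LL$.

\smallskip\noindent\textbf{Claim 1.} There is $w\in\cN\cap(N\otimes\Ub_{m-1})$ whose annihilator in $A$ is a non-maximal prime $\fp$.

Let $\fa=\Ann_A(J/I)$. By Lemma \ref{pure}(2), $\rho(\LL(\fa^2))$ commutes with $\rho(\fn)$. Take a non-zero $u=\sum n_\alpha y^\alpha\in\Ub_m$ that vanishes in $R$, where $n_\alpha\in U(\fn)/Q$. For $z\in\LL(\fa^2)$, we have in $R$
\[
0=uz-zu=\sum_\alpha\sum_{0\neq\beta\leqslant\alpha}\binom\alpha\beta\rho\big((\ad y^\beta)z\big)\,n_\alpha y^{\alpha-\beta}.
\]
For $\beta\neq0$, the element $(\ad y^\beta)z$ depends only on $\pi(z)$. So each $v\in\fa^2L$ gives elements $\varphi_{\beta,v}\in N$, defined by $\varphi_{\beta,v}(h)=\rho((\ad y^\beta)(hv))$, and a relation
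\[
w_v=\sum_\alpha\sum_{0\neq\beta\leqslant\alpha}\binom\alpha\beta\varphi_{\beta,v}\otimes n_\alpha y^{\alpha-\beta}\in\cN\cap(N\otimes\Ub_{m-1}).
\]
Let $\bar u\neq0$ be the class of $u$ in $(U(\fn)/Q)\otimes S^m(L/JL)$. The image of $w_v$ in $(L/JL)\otimes(\Ub_{m-1}/\Ub_{m-2})$ is
\[
\sum_i[y_i,v]\otimes\partial\bar u/\partial y_i .
\]
The tensor $\sum_iy_i\otimes\partial\bar u/\partial y_i$ is non-zero. Moreover, the centralizer of $\fa^2L$ in $L/JL$ is an ideal, and it is zero by Lemmas \ref{basic}(2) and \ref{pure}(1). Hence this image is non-zero for some $v$.

Since $J$ is pure, $L/JL$ has no non-zero finite-dimensional $A$-submodule. So $Aw_v$ is infinite-dimensional and has a non-maximal associated prime. This proves the claim.

\smallskip\noindent\textbf{Claim 2.} For every $\varphi\in N$, the $A$-module $N_1=A\cdot U(\LL)\varphi$ is finitely generated.

By (\ref{N}), there is a finite set $\Phi\subseteq N_1$ with $\varphi\in\Phi$ and $N_1\subseteq A\Phi+A^*$. Let $x_1,\dots,x_r\in\LL$ lift Lie algebra generators of $L$. Then $x_jN_1\subseteq Ax_j\Phi$. So $A\Phi+\sum_jAx_j\Phi$ is an $\LL$-submodule of $N_1$ containing $\varphi$, and it equals $N_1$.

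\smallskip\noindent\textbf{Claim 3.} The space $\cN^0=\{w\in N\otimes R\mid(U(\LL)\otimes1)w\subseteq\cN\}$ is non-zero.

Take $w$ and $\fp$ as in Claim 1. Let $\kappa$ be the fraction field of $A/\fp$, let $K$ be its algebraic closure, and let $s:A\to K$ be the natural map. Then $s(A)\neq k$, so Section \ref{S4} applies. Put
\[
N'=\{\varphi\in N\mid\fp\varphi=0\},\qquad T=\Ub_{m-1}\cap\Ub^{(d)},
\]
with $d$ so large that $w\in N'\otimes T$. By Lemma \ref{remote}, $T_K$ is remote.

By (\ref{N}), the $\LL_K$-module $N_s=N'\otimes_AK$ has a trivial submodule whose quotient embeds in a finite direct sum of copies of $L\otimes_AK$. So $\LL_K(\fm)$ maps $N_s$ into the trivial submodule. It follows that $\fs=[\LL_K(\fm),\LL_K(\fm)]+Z_K$ kills $N_s$. Since $\LL_K/\fs$ and the above quotient are finite-dimensional, $N_s$ is locally finite.

Now $M=(\cN\cap(N'\otimes T))\otimes_AK$ is a submodule of $N_s\otimes_KT_K$. It is non-zero because $\Ann_Aw=\fp$. By Proposition \ref{separation},
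\[
\bigcap_{x\in U(\LL)}(x\otimes1)^{-1}M\neq0 .
\]
All the subspaces and maps here are defined over $\kappa$, so the corresponding intersection over $\kappa$ is non-zero too. Thus there is $w'\in N'\otimes T$ with $\Ann_Aw'=\fp$ such that every element of $(U(\LL)\otimes1)w'$ is multiplied into $\cN$ by some element of $A\setminus\fp$. By Claim 2, these elements generate a finitely generated $A$-module. So a single $f\in A\setminus\fp$ works for all of them, and $0\neq fw'\in\cN^0$.

\smallskip
We can now finish the proof. The space $\cN^0$ is stable under $\LL\otimes1$ and under the diagonal action, hence under $1\otimes\ad\LL$. It is also stable under right multiplication by $R$. So it is a sub-bimodule of $N\otimes R$, with $R$ acting on the second factor.

Choose a non-zero element $w=\sum\varphi_i\otimes b_i$ of $\cN^0$ with as few terms as possible. The $\varphi_i$ are then linearly independent. For $r\in R$, the element $b_1rw-wrb_1$ has fewer terms, so it vanishes. By (R1) and the rationality of $P$, every $b_i$ lies in $kb_1$. Thus $w=\varphi\otimes b_1$ with $\varphi\neq0$. But then $\varphi(h)Rb_1=0$ for all $h\in A$, which contradicts the primeness of $R$.
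\end{proof}

\subsection{Modules with prescribed annihilator}

\begin{dfn}\label{admissible}
An \textit{admissible pair} $(J,W)$ consists of a pure ideal $J\subseteq A$ and an irreducible module $W$ over $\fn=\LL(J)$, such that $W$ is killed by an ideal $\fc\subseteq\fn$ of $\LL$ with $\dim\fn/\fc<\infty$. We put
\[
P(J,W)=Q_WU(\LL),
\]
where $Q_W$ is the largest $\LL$-stable ideal of $U(\fn)$ that kills $W$.

The image of $\LL$ in $\End(\fn/\fc)$ is perfect, so it is the Lie algebra of a connected algebraic group $G_\fc$ of automorphisms of $\fn/\fc$. Two admissible pairs $(J,W)$ and $(J',W')$ are \textit{equivalent} if $J=J'$ and, for some such $\fc$ killing both modules, their annihilators in $U(\fn/\fc)$ are conjugate under $G_\fc$.
\end{dfn}

\begin{ppsn}\label{exist}
Suppose that $L$ has an isotropic vector. For every admissible pair $(J,W)$, the ideal $P=P(J,W)$ is primitive, and $J_P=J$.
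\end{ppsn}

\begin{proof}
Write $\fc+Z=\LL(I)$ and put $\fa=\Ann_A(J/I)$. By Lemma \ref{pure}(2), $[\LL(\fa^2),\fn]\subseteq\fc$. Write the isotropic vector as $e=\sum_j[x_j,z_j]$ in $L$, and define
\[
\lambda:\fa^2\to\LL(\fa^2),\qquad\lambda(h)=\sum_j[x_j,hz_j].
\]
Then $\pi\lambda(h)=he$. So $\lambda$ is injective, its image is abelian, and $\lambda(h)\in\fn$ exactly when $h\in J$. For $h\in\fa^2\cap J$, the element $\lambda(h)$ is central in $\fn/\fc$, so it acts on $W$ by a scalar $\xi(h)$.

\smallskip\noindent\textbf{Claim.} $\xi$ extends to a linear form on $\fa^2$ such that $\xi(fA)\neq0$ for every $f\in\fa^2\setminus J$.

Exhaust $\fa^2$ by an increasing sequence of finite-dimensional subspaces $X$. We treat these in turn, enlarging the domain of $\xi$ by a finite-dimensional space each time. Suppose that $\xi$ is defined on $XH$ for a finite set $H\subseteq A$, initially empty, and put $X_H=\{f\in X\mid\xi(fH)=0\}$.

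If $X_H$ contains some $f\notin J$, then $(fA+J)/J$ is infinite-dimensional, by purity. So some $fh$ lies outside the current domain of $\xi$. Put $\xi(fh)=1$, extend $\xi$ to $Xh$, and add $h$ to $H$. This lowers $\dim X_H$. After finitely many steps we reach $X_H\subseteq J$, which proves the claim.

\smallskip
Let $\lambda(h)$ act on $W$ by $\xi(h)$. This makes $W$ an irreducible module over the subalgebra $\fn+\lambda(\fa^2)$. The induced $\LL$-module is non-zero and cyclic. Let $V$ be an irreducible quotient of it, and let $P'=\Ann V$, which is rational by (R3). Since $V$ contains $W$ and is generated by it, $P'\cap U(\fn)=Q_W$. In particular $\fc$ kills $V$, so $I\subseteq I_{P'}$ and $J\subseteq J_{P'}$.

Suppose that $I_{P'}\not\subseteq J$. By Lemma \ref{pure}(1), there is $f\in\fa^2I_{P'}\setminus J$. Then $\lambda(fA)\subseteq[\LL,\LL(I_{P'})]$ kills $V$, contrary to the claim. Hence $I_{P'}\subseteq J\subseteq J_{P'}$, and purity gives $J_{P'}=J$. Theorem \ref{control} now yields $P'=Q_WU(\LL)$.
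\end{proof}

\section{Adjoining derivations}\label{S6}

Let $E$ be a complex Lie algebra containing $\LL$ as an ideal. Every element of $E$ induces a derivation of $L$ and hence of its centroid $A$.

Let $P_0$ be a prime ideal of $U(\LL)$. Put $R_0=U(\LL)/P_0$ and $C=C(R_0)$, and let $F$ be the algebraic closure of $C$. By (R2),
\begin{equation}\label{geom}
R'=R_0C\otimes_CF=U(\LL_F)/P'
\end{equation}
for a rational ideal $P'$ of $U(\LL_F)$ with $P'\cap U(\LL)=P_0$. Let $I\subseteq A_F$ be the support ideal of $P'$.

The first paragraph of the next proof is the standard argument for crossed products by outer derivations (compare \cite{BMP}).

\begin{ppsn}\label{outer}
Suppose that $P_0$ is $E$-stable, and that some ideal of $U(E)$ other than $P_0U(E)$ meets $U(\LL)$ in $P_0$. Then there is $\delta\in E_F\setminus\LL_F$ with $\delta(I)\subseteq I$. If $I$ is pure, then moreover $\delta(A_F)\subseteq I$.
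\end{ppsn}

\begin{proof}
Let $d_1,d_2,\dots$ be an ordered basis of a complement of $\LL$ in $E$, so that $U(E)/P_0U(E)=\bigoplus R_0d^\alpha$. In the image of the given ideal, choose a non-zero $u=\sum a_\alpha d^\alpha$ of least degree $m\geqslant1$, with as few terms of degree $m$ as possible. Let $a=a_{\alpha_0}\neq0$ with $|\alpha_0|=m$. By minimality, $aru-ura=0$ for all $r\in R_0$. By (R1), $a_\alpha=c_\alpha a$ with $c_\alpha\in C$ whenever $|\alpha|=m$. Choose $\beta\leqslant\alpha_0$ with $|\beta|=m-1$, and put
\[
\delta=\sum_j(\beta_j+1)c_{\beta+e_j}d_j\in E_F\setminus\LL_F .
\]
The coefficient of $d^\beta$ in $aru-ura$ gives $a\,\delta(ra)=ara_\beta-a_\beta ra$. With $b=a_\beta$ and $b'=b-\delta(a)$, this reads
\begin{equation}\label{inner}
a\,\delta(r)\,a=arb'-bra .
\end{equation}

Regard $\delta$ as an $F$-linear derivation of $U(\LL_F)$. By linearity, (\ref{inner}) holds in $R'$ for all $r\in U(\LL_F)$. The image of $\delta(P')$ in $R'$ is an ideal $X$, and (\ref{inner}) gives $aXa=0$. So $X=0$. Thus $\delta$ preserves $P'$, and therefore preserves $\LL_F(I)$ and $I$.

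Now assume that $I$ is pure, and put $B=A_F/I$ and $L_B=L_F/IL_F$. By Theorem \ref{control}, the standard filtration of $R'$ has associated graded algebra $S(L_B)$. Take $r=y\in\LL_F$ in (\ref{inner}), and move $y$ and $\delta(y)$ to the left. We obtain an identity
\[
\sum_i\Theta_i(y)\,b_i=0\quad\text{in }R'\qquad(y\in\LL_F).
\]
Here the $b_i$ are finitely many elements of $R'$ with linearly independent symbols $\bar b_i$, and $b_1=a^2$. Each $\Theta_i$ is a linear endomorphism of $\LL_F$ inducing an endomorphism $\overline\Theta_i$ of $L_B$. Inner derivations of $L_B$ are $B$-linear, and commuting $\delta(y)$ past $a$ lowers the degree of its coefficient. Hence $\overline\Theta_1-\delta$ is $B$-linear.

\smallskip\noindent\textbf{Claim.} Every $\overline\Theta_i$ has finite rank.

If not, let $p$ be the largest degree of a $b_i$ for which $\overline\Theta_i$ has infinite rank. The terms with $\deg b_i>p$ stay in a finite-dimensional space as $y$ varies. So the same is true of the sum of the remaining terms, and of its class
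\[
\sum_{\deg b_i=p}\overline\Theta_i(y)\,\bar b_i\in S^{p+1}(L_B).
\]
The $\bar b_i$ lie in $S(L_0)$ for a finite-dimensional $L_0\subseteq L_B$. Hence the multiplication map on $L_B\otimes\mathrm{span}\{\bar b_i\}$ has its kernel inside the finite-dimensional space $L_0\otimes\mathrm{span}\{\bar b_i\}$. So $\overline\Theta_i$ has finite rank whenever $\deg b_i=p$, which is a contradiction.

\smallskip
For $f\in B$, the commutator $[\overline\Theta_1,f]$ is multiplication by $\delta(f)$. It has finite rank by the claim, so $\delta(f)=0$ in $B$ by purity.
\end{proof}

\begin{ppsn}\label{torus}
Let $E=\LL\rtimes D$ be of toroidal type, and let $\widetilde P$ be a prime ideal of $U(E)$ not containing $\LL$. Then $\widetilde P=(\widetilde P\cap U(\LL))\,U(E)$.
\end{ppsn}

\begin{proof}
The ideal $P_0=\widetilde P\cap U(\LL)$ is $\Lambda$-graded. Graded ideals of $U(\LL)$ are $E$-stable, so $P_0$ is prime among graded ideals. As $\Lambda$ can be totally ordered, $P_0$ is prime.

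Suppose that the assertion fails, and take $\delta$ from Proposition \ref{outer}. It acts on $A_F$ as $\partial_u$ for a non-zero $u\in D_F$. Choose $r\in\Gamma$ with $u(r)\neq0$.

If an ideal $\fa$ of finite codimension kills $f\in A_F/I$, then $\fa^2$ kills $\delta(f)$. So the pure hull $J$ of $I$ is $\delta$-stable, and so is $\Ann(J/I)$. This annihilator has finite codimension, so it meets $F[t^{r},t^{-r}]$ in a non-zero $\delta$-stable ideal. Such an ideal contains $1$, and hence $I=J$ is pure.

Proposition \ref{outer} now gives $u(r)t^r=\delta(t^r)\in I$, so $I=A_F$. Then the perfect Lie algebra $\LL$ acts by scalars, hence by zero. This contradicts the hypothesis.
\end{proof}

\section{The center of the core for EALAs of maximal type}\label{S7}

In this section, $E$ is of maximal type and $n\geqslant1$, so $Z=\Omega/dA$. Choose a basis of $\Gamma$, write $A=\CC[t_0^{\pm1},\dots,t_n^{\pm1}]$, and put $K_i=dt_i/t_i$. These forms are a basis of $\mathcal C_0$. We write $v\cdot\omega$ for the Lie derivative and $\iota_v$ for contraction.

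Fix a level $c\neq0$ and an $\cS$-stable prime ideal $\fq$ of $S(Z)$ containing all $K_i-c(K_i)$. Let $F$ be the algebraic closure of the fraction field of $S(Z)/\fq$, and let $\chi:Z_F\to F$ be the tautological linear form. We also regard $\chi$ as a form on $\Omega_F$.

Every $v\in\cS$ induces a derivation $v_F$ of $F$. Put $\nabla_v=v\otimes1+1\otimes v_F$ on $A_F$, $\Omega_F$ and $Z_F$. Then $\chi(\nabla_v\omega)=v_F(\chi(\omega))$. Moreover, for a fixed $x$ in any of these spaces,
\begin{equation}\label{fin}
\{\nabla_vx-v\cdot x\mid v\in\cS\}\ \text{ spans a finite-dimensional space over }F,
\end{equation}
since only the coefficients of $x$ are differentiated.

\begin{lmma}\label{full}
The ideal $J_\chi=\{f\in A_F\mid\chi(f\Omega_F)=0\}$ is zero.
\end{lmma}

\begin{proof}
Suppose first that $J_\chi$ has finite codimension. Every unit of the finite-dimensional algebra $A_F/J_\chi^2$ is a locally constant function times the exponential of a nilpotent element. So $K_i$ is exact in the module of differentials of this algebra. Hence $K_i\in dA_F+J_\chi\Omega_F$ and $\chi(K_i)=0$ for all $i$, contrary to $c\neq0$.

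Thus, if $J_\chi\neq0$, there is a non-zero, non-maximal prime $\fp$ minimal over it. The ideal $J_\chi$ is stable under all $\nabla_v$, and by (R5) so is $\fp$. Since $\fp$ is not graded, there is $g\in\fp$ for which $H=\{u\in D\mid\partial_ug\in\fp\}$ is a proper subspace.

By (\ref{fin}), the elements $v\cdot g$ span a finite-dimensional subspace of the domain $A_F/\fp$. Taking $v=t^{jr}\partial_u$ with $u(r)=0$ and $j\in\ZZ$, we see that either $u\in H$ or $t^r$ is constant modulo $\fp$. The $r$ of the latter kind form a subgroup of rank at most $n$, because $\fp$ is not maximal. For every other $r$, the hyperplane $\{u\mid u(r)=0\}$ must equal $H$. This is impossible, since $n\geqslant1$ allows us to choose two such $r$ that are not proportional.
\end{proof}

\begin{lmma}\label{minimal}
The ideal $\fq$ is generated by the elements $K_i-c(K_i)$.
\end{lmma}

\begin{proof}
The quotient of $S(Z)$ by these elements is a polynomial ring in a homogeneous basis $\omega_j$ of $\bigoplus_{r\neq0}Z_r$. Suppose that the image of $\fq$ contains a non-zero polynomial, and take one, $p$, of least degree. Then
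\[
\omega=\sum_j\chi(\partial p/\partial\omega_j)\,\omega_j\in Z_F
\]
is non-zero and has no component of degree zero. Hence $\beta=d\omega\neq0$.

Since $\fq$ is stable, $\omega$ belongs to
\[
\mathcal K=\{\eta\in Z_F\mid\chi(v'\cdot\eta)=0\ \ \forall\,v'\in\cS\}.
\]
The identity $v'\cdot\nabla_v\eta=\nabla_v(v'\cdot\eta)-[v,v']\cdot\eta$ shows that $\mathcal K$ is stable under every $\nabla_v$. By (\ref{fin}), the bilinear form
\[
(v,v')\mapsto\chi\big(v'\cdot(v\cdot\omega)\big)=\chi\big(\iota_{v'}(v\cdot\beta)\big)
\]
on $\cS_F$ therefore has finite rank.

Regard $\chi$ as a vector field with coefficients in $\prod_{r\in\Gamma}Ft^r$, so that $\chi(\eta)$ is the constant term of $\iota_\chi\eta$. A $1$-form with such coefficients that pairs to zero with all of $\cS$ is closed. Indeed, its component of degree $r$ is a multiple of $d(t^r)$. Consequently the linear map $v\mapsto d\,\iota_\chi(v\cdot\beta)$ has finite rank.

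Fix $0\neq r\in\Gamma$ and $u\in D$ with $u(r)=0$. Put
\[
\theta=d(t^r)/t^r,\qquad\gamma_0=\partial_u\cdot\beta,\qquad\gamma_1=\theta\wedge\iota_{\partial_u}\beta .
\]
For $v=t^{jr}\partial_u$, we have $v\cdot\beta=t^{jr}(\gamma_0+j\gamma_1)$. So $d\,\iota_\chi(v\cdot\beta)=t^{jr}\Pi(j)$, where
\[
\Pi(j)=j^2\,(\iota_\chi\theta)\,\gamma_1+j\,(\theta\wedge\iota_\chi\gamma_0+d\,\iota_\chi\gamma_1)+d\,\iota_\chi\gamma_0 .
\]
Now work modulo $A_F$-torsion, so that everything lies in a vector space over $F(t^r)$. The elements $t^{jr}\Pi(j)$, $j\in\ZZ$, span a finite-dimensional space over $F$. This forces all coefficients of $\Pi$ to vanish. Otherwise an $F(t^r)$-linear form would turn these elements into rational functions of unbounded degree.

By Lemma \ref{full}, $\chi$ is not torsion. So $\iota_\chi\theta$ is non-zero modulo torsion for all $r$ outside a subgroup of rank at most $n$. We distinguish two cases.

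\textit{Case 1: $n\geqslant2$.} We may choose such an $r$ with $\theta\wedge\beta\neq0$ as well. A non-zero $3$-form is not killed by contraction with a whole hyperplane of vectors. So for some $u$ with $u(r)=0$, we have $\gamma_1=-\iota_{\partial_u}(\theta\wedge\beta)\neq0$. As $\gamma_1$ has coefficients in $A_F$, the coefficient of $j^2$ is non-zero modulo torsion.

\textit{Case 2: $n=1$.} Here $\gamma_1=0$, and $\beta=fK_0\wedge K_1$ with $f$ non-constant. We may choose $r$ as above and $u$ with $u(r)=0$ and $\partial_uf\neq0$. Then $\gamma_0\neq0$, and the coefficient of $j$ is $(\iota_\chi\theta)\gamma_0$, which is non-zero modulo torsion.

In both cases we have a contradiction.
\end{proof}

\section{Main results}\label{S8}

We now combine Sections \ref{S5}, \ref{S6} and \ref{S7}. Admissible pairs and the ideals $P(J,W)$ were introduced in Definition \ref{admissible}.

\begin{thm}\label{A}
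Let $\LL$ be a perfect central extension of a current algebra with an isotropic vector. For example, $\LL$ may be the core of any fgc EALA, or any perfect central extension of $\fg\otimes A$.
\begin{enumerate}
\item An ideal of $U(\LL)$ is primitive if and only if it is rational.
\item The map $(J,W)\mapsto P(J,W)$ is a bijection from the equivalence classes of admissible pairs onto the primitive ideals of $U(\LL)$.
\item The prime ideals of $U(\LL)$ are exactly the ideals $P(J,W)\cap U(\LL)$, where $(J,W)$ is an admissible pair for $\LL_F$ and $F\supseteq k$ is algebraically closed.
\end{enumerate}
\end{thm}

\begin{proof}
Primitive ideals are rational by (R3), and every $P(J,W)$ is primitive by Proposition \ref{exist}.

Let $P$ be rational. Put $\fn=\LL(J_P)$, $Q=P\cap U(\fn)$ and $\fc=P\cap\fn$. Then $\fn/\fc$ is finite-dimensional, and $P=QU(\LL)$ by Theorem \ref{control}. By Lemma \ref{descent}, applied to $\fn/\fc\subseteq\LL/\fc$, the image of $Q$ in $U(\fn/\fc)$ is $G_\fc$-rational. By (R4) and (R3), it is the intersection of the $G_\fc$-conjugates of $\Ann W$ for some irreducible $\fn/\fc$-module $W$. Thus $Q=Q_W$ and $P=P(J_P,W)$. This proves (1) and the surjectivity in (2).

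The ideal $P(J,W)$ determines $J$ by Proposition \ref{exist}, and then determines $Q_W=P(J,W)\cap U(\LL(J))$. By (R4), two admissible pairs with the same $J$ have the same $Q_W$ exactly when they are equivalent. This proves (2).

For (3), a prime ideal of $U(\LL_F)$ meets $U(\LL)$ in a prime ideal. The converse follows from the construction (\ref{geom}) and from (1) and (2) over $F$.
\end{proof}

\begin{exmp}
Let $\LL$ be the universal central extension of $\fg\otimes A$.
\begin{enumerate}
\item Let $J\neq A$ be pure and $B=A/J$. By the formula in Example \ref{gA}, $Z\cap[\LL,\LL(J)]$ is the kernel of $Z\to\Omega_B/dB$. So each linear form $\chi$ on $\Omega_B/dB$ gives a one-dimensional $W$. The corresponding primitive quotient is the enveloping algebra of the central extension of $\fg\otimes B$, taken at the central character $\chi$. These are all the primitive ideals whose support ideal is $J$. Their quotients have infinite Gelfand--Kirillov dimension. Already for $A=\CC[t_0^{\pm1},t_1^{\pm1}]$, every curve in the torus contributes such ideals.
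\item For this $A$, let $J\neq0$ be a principal ideal contained in a maximal ideal $\fm$, and take $\fc=\LL(\fm J)$. Then $\fn/\fc$ is an abelian copy of $\fg$, and $G_\fc$ is the adjoint group. So a curve with an embedded point carries one primitive ideal for every non-zero coadjoint orbit of $\fg$.
\item For $A=\CC[t,t^{-1}]$, the only pure ideals are $0$ and $A$. So a primitive ideal is either generated by a central element, or comes from a finite-dimensional quotient of the loop algebra.
\end{enumerate}
\end{exmp}

\begin{thm}\label{B}
Let $E=\LL\rtimes D$ be of toroidal type, for example a toroidal Lie algebra or a minimal EALA of any nullity. The primitive ideals of $U(E)$ containing $\LL$ correspond to the characters of $D$. The remaining ones are the ideals
\[
\Big(\bigcap_{g\in\mathbb T}gP\Big)\,U(E),
\]
where $P=P(J,W)$ is a primitive ideal of $U(\LL)$ other than the augmentation ideal. Two of them coincide if and only if the ideals $P$ lie in the same $\mathbb T$-orbit.
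\end{thm}

\begin{proof}
The first assertion is clear. Let $\widetilde P$ be primitive with $\LL\not\subseteq\widetilde P$, and put $P_0=\widetilde P\cap U(\LL)$. By Proposition \ref{torus}, $\widetilde P=P_0U(E)$. By (R3) and Lemma \ref{descent}, $P_0$ is $\mathbb T$-rational. By (R4), $P_0=\bigcap_{g}gP$ for a rational ideal $P$, which is unique up to $\mathbb T$. It is primitive by Theorem \ref{A}.

Conversely, let $P$ be the annihilator of a non-trivial irreducible $\LL$-module $V_0$. Let $V$ be an irreducible quotient of $U(E)\otimes_{U(\LL)}V_0$. Then $V$ contains $V_0$ and is generated by it. So $\Ann V\cap U(\LL)$ is the largest graded ideal contained in $P$, which is $\bigcap_ggP$. Now apply Proposition \ref{torus} to $\Ann V$.
\end{proof}

\begin{thm}\label{C}
Let $E$ be an fgc EALA of any positive nullity, twisted or untwisted, which is minimal or of maximal type. Then $U_c(E)$ is a simple algebra for every level $c\neq0$.
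\end{thm}

\begin{proof}
Let $P$ be a rational ideal of $U(\LL_F)$ with central character $\chi$, where $F\supseteq\CC$ is algebraically closed. Taking $l'\in I_PL_F$ in (\ref{cocycle}), we see that
\begin{equation}\label{vanish}
\chi(I_P\,\Omega_F)=0 .
\end{equation}

Suppose first that $E$ is minimal. The level $c$ is a non-zero element of $D$, and the central character sends $\omega$ to the constant term of $\omega(\partial_c)$. So (\ref{vanish}) forces $I_P=0$ for every primitive ideal $P$ of $U(\LL)$ of level $c$. By Theorem \ref{control}, $P$ is generated by the elements $z-c(z)$. By Theorem \ref{B}, zero is the only primitive ideal of $U_c(E)$, and so this algebra is simple.

Now let $E$ be of maximal type. We may assume that $n\geqslant1$, as otherwise $E$ is minimal. Let $\widetilde I$ be a proper ideal of $U(E)$ containing all $K_i-c(K_i)$. Choose a maximal ideal of $U(\LL)$ containing $\widetilde I\cap U(\LL)$, and let $P_0$ be the largest $E$-stable ideal inside it. Then $P_0$ is prime by (R5), and it contains $\widetilde I\cap U(\LL)$.

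The ideal $\fq=P_0\cap S(Z)$ is a stable prime, so Section \ref{S7} applies to it. Form $P'$ from $P_0$ as in (\ref{geom}). Its central character is the tautological form of $\fq$, extended to a larger field. The vanishing of $J_\chi$ in Lemma \ref{full} is a statement of linear independence, so it persists under this extension. Hence (\ref{vanish}) gives $I_{P'}=0$.

By Theorem \ref{control}, $P'$ is generated by the elements $z-\chi(z)$ with $z\in Z$. The PBW theorem then gives $P_0=\fq U(\LL)$. By Lemma \ref{minimal}, $P_0$ is generated by the $K_i-c(K_i)$. In particular $\widetilde I\cap U(\LL)=P_0$.

If $\widetilde I\neq P_0U(E)$, then Proposition \ref{outer} gives $\delta\in E_F\setminus\LL_F$ acting as zero on $A_F$. This is impossible, because $\cS$ acts faithfully on $A$. Therefore $\widetilde I=P_0U(E)$, and $U_c(E)$ is simple.
\end{proof}

\begin{rmk}\label{open}
\leavevmode
\begin{enumerate}
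\item By Theorem \ref{C}, every non-zero module of level $c\neq0$ over a toroidal EALA has annihilator generated by the $K_i-c(K_i)$. This applies to the integrable modules of non-zero level in \cite{CLT}, and to the quasi-finite highest weight type modules of non-zero level in \cite{P}.
\item Theorem \ref{A} covers the core of every fgc EALA, and Proposition \ref{outer} holds for every $\mathcal D$. However, we have not classified the primitive ideals of $U(E)$ at level zero for EALAs of maximal type and nullity at least $2$, nor for a general $\mathcal D$ strictly between $D$ and $\cS$. These problems contain the corresponding problem for $U(\mathcal D)$. The EALAs that fail the fgc condition are not treated here either.
\end{enumerate}
\end{rmk}

\end{document}
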